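\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\newcommand\s{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\title[Ultrafilters and triangle-free graphs]{Ultrafilters and triangle-free graphs\\ at successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
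\subjclass[2020]{Primary 03E02; Secondary 03E05, 03E17, 03E55}

\begin{document}

\begin{abstract}
In 1984, Kanamori and Taylor deduced from the generalized continuum hypothesis that $U\nrightarrow(U,3)^2$ for every uniform ultrafilter $U$ over a successor cardinal.
We prove this in $\zfc$ for the successor of every regular uncountable cardinal.
It follows that the existence of a uniform ultrafilter with $U\rightarrow(U,3)^2$ over a cardinal greater than $\aleph_1$ is equiconsistent with the existence of a measurable cardinal.

The proof rests on two constructions.
For every regular uncountable $\lambda$, there is a triangle-free graph on $[\lambda^+]^{<\lambda}$ with no cofinal independent set.
For every successor cardinal $\lambda$, the ordinal relation $\lambda^+\cdot\lambda\nrightarrow(\lambda^+\cdot\lambda,3)^2$ follows from $\mathfrak b_\lambda=\lambda^+$.
\end{abstract}
\maketitle

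\section{Introduction}
In what follows, $\lambda$ is always a regular uncountable cardinal and $\kappa$ is its successor.
We write
$$S:=\{\delta<\kappa\mid \cf(\delta)=\lambda\}.$$
The rest of our notation is collected in Subsection~\ref{notation}.

By the Erd\H{o}s--Dushnik--Miller theorem, every infinite triangle-free graph has an independent set of full cardinality.
This paper is concerned with the possibility of finding the independent set inside an ultrafilter that was fixed in advance.

\begin{defi}[\cite{BT}]
An ultrafilter $U$ over a set $V$ is \emph{$3$-arrow}, in symbols $U\rightarrow(U,3)^2$, iff every triangle-free graph on $V$ has an independent set that belongs to $U$.
\end{defi}

Selective ultrafilters over $\omega$ and normal measures are $3$-arrow.
Hajnal showed that, under $\gch$, no uniform ultrafilter over $\omega_1$ is $3$-arrow,
and Kanamori and Taylor \cite{KT} extended this to all successor cardinals, again under $\gch$.
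The problem that we address is whether the arithmetic hypothesis can be removed.

At the successor of a regular cardinal, a weaker hypothesis is known to suffice.
Every uniform ultrafilter over $\lambda^+$ is $\lambda$-decomposable \cite{KP}, and hence it fails to be $3$-arrow as soon as the following relation between ordinals holds:
\begin{equation}\tag{$\star$}\label{star}
\lambda^+\cdot\lambda\nrightarrow(\lambda^+\cdot\lambda,3)^2.
\end{equation}
Erd\H{o}s and Hajnal \cite{EH} obtained \eqref{star} from $\gch$.
Larson \cite{Larson} obtained it from $\mathfrak d_\lambda=\lambda^+$,
and Lambie-Hanson and Weinert \cite{LW} obtained it from $\mathfrak b_\lambda=\lambda^+$ together with the stick principle at $\lambda^+$; see \cite[\S1]{CGW} for an overview.
Each of these hypotheses allows for a diagonalization of length $\lambda^+$.
No $\zfc$ proof of \eqref{star} appears to be known, and by a theorem of Baumgartner \cite{Baumgartner}, its analogue for $\omega_1\cdot\omega$ is refuted by $\mathsf{MA}_{\aleph_1}$.

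Our main result shows that the conclusion about ultrafilters requires no hypothesis at all.

\begin{mainthm}\label{thma}
For every regular uncountable cardinal $\lambda$ and every uniform ultrafilter $U$ over $\lambda^+$, $U\nrightarrow(U,3)^2$.
\end{mainthm}

In particular, $\zfc$ proves the Kanamori--Taylor theorem for $\aleph_n$ whenever $2\le n<\omega$.
Theorem~\ref{thma} does not cover $\aleph_1$ or successors of singular cardinals, and we do not know whether the conclusion is provable in these two cases.
However, by Corollary~\ref{strength} below, a uniform $3$-arrow ultrafilter over \emph{any} cardinal greater than $\aleph_1$ yields an inner model with a measurable cardinal.

To prove Theorem~\ref{thma}, we show that a counterexample would either project to a fine ultrafilter over $[\lambda^+]^{<\lambda}$, or give rise to an unbounded family of $\lambda^+$ many functions from $\lambda$ to $\lambda$.
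The first alternative is excluded by the next theorem, whose proof involves no diagonalization.

\begin{mainthm}\label{thmb}
For every regular uncountable cardinal $\lambda$, there is a triangle-free graph on $[\lambda^+]^{<\lambda}$ in which no $\s$-cofinal family is independent.
\end{mainthm}

In dealing with the second alternative, we get the following.
For successor cardinals $\lambda$, it improves both the theorem of Larson and that of Lambie-Hanson and Weinert.

\begin{mainthm}\label{thmc}
If $\lambda$ is an infinite successor cardinal and $\mathfrak b_\lambda=\lambda^+$, then $\lambda^+\cdot\lambda\nrightarrow(\lambda^+\cdot\lambda,3)^2$.
\end{mainthm}

\subsection{Organization of this paper}
In Section~\ref{sec:guess}, we combine walks on ordinals with club guessing to obtain a colouring of $[\kappa]^2$ whose fibers take each of $\lambda$ many colours on entire intervals. Both of our graphs are defined from this colouring.

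In Section~\ref{sec:cofinal}, we construct the first graph and prove Theorem~\ref{thmb}.

In Section~\ref{sec:intervals}, we construct the second graph and prove Theorem~\ref{thmc}.

In Section~\ref{sec:ultra}, we turn to ultrafilters. That section contains the proof of Theorem~\ref{thma} and the equiconsistency result.

\subsection{Notation and conventions}\label{notation}
For a set of ordinals $A$, $\ssup(A)$ is the least ordinal that is greater than all elements of $A$.
For $A\s\kappa$, $\acc^+(A)$ is the set of all nonzero $\gamma<\kappa$ such that $\sup(A\cap\gamma)=\gamma$.
Elements of $[\kappa]^2$ are written as pairs $(\xi,\delta)$ with $\xi<\delta$.
For $g,h\in{}^\lambda\lambda$, $g\le^*h$ means that $g(\tau)\le h(\tau)$ for all large enough $\tau<\lambda$,
and $\mathfrak b_\lambda$ is the least size of a $\le^*$-unbounded subfamily of ${}^\lambda\lambda$.
Comparison of functions modulo an ultrafilter $U$ is denoted by $\le_U$ and $<_U$, and the image of $U$ under a map $\pi$ is denoted by $\pi_*(U)$.

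Given a map $\pi:W\rightarrow V$ and a triangle-free graph on $V$, its \emph{pullback} joins $x,y\in W$ iff $\pi(x)$ and $\pi(y)$ are adjacent.
The pullback is triangle-free, and a set $Y\s W$ is independent in it iff $\pi[Y]$ is independent in the original graph.
Consequently, any image of a $3$-arrow ultrafilter is $3$-arrow.

We shall use the following theorem of Todor\v{c}evi\'c.

\begin{fact}[{\cite[\S9.1]{Walks}}]\label{rho}
There is a map $\rho$ that assigns an ordinal $\rho(\alpha,\beta)<\lambda$ to all $\alpha\le\beta<\kappa$, with $\rho(\beta,\beta)=0$, such that for all $\alpha\le\beta\le\gamma<\kappa$ and $i<\lambda$:
\begin{itemize}
\item $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;
\item $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$;
\item the set $F_i(\beta):=\{\xi\le\beta\mid\rho(\xi,\beta)\le i\}$ has size less than $\lambda$.
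\end{itemize}
\end{fact}

We fix such a map. The sets $F_i(\beta)$ increase with $i$, they have $\beta$ as their maximum, and they cohere:
\begin{equation}\label{coh}
\beta\in F_i(\gamma)\implies F_i(\beta)=F_i(\gamma)\cap(\beta+1).
\end{equation}
Note also that $\ssup(F_i(\beta)\cap\delta)<\delta$ for every $\delta\in S$.

\section{Guessing clubs by monochromatic intervals}\label{sec:guess}

\begin{defn}
For a colouring $d:[\kappa]^2\rightarrow\lambda$, $\delta\in S$ and $i<\lambda$, let
$$Z^d_i(\delta):=\{\gamma\in S\cap\delta\mid\exists\epsilon<\gamma\,\forall\xi\in(\epsilon,\gamma)\,[d(\xi,\delta)=i]\}.$$
We say that $\delta$ \emph{$d$-captures} a set $E\s\kappa$ \emph{in colour $i$} iff $\sup(Z_i^d(\delta)\cap E)=\delta$.
\end{defn}

This section is devoted to proving the following.

\begin{thm}\label{zones}
There is a colouring $d:[\kappa]^2\rightarrow\lambda$ such that, for every club $E\s\kappa$, stationarily many $\delta\in S$ $d$-capture $E$ in every colour $i<\lambda$.
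\end{thm}

The proof uses Shelah's method of shrinking a counterexample club until the process stabilizes \cite[Chapter~III]{Shelah}.
The related problem of partitioning a club-guessing sequence into many guessing pieces is studied by Inamdar and Rinot in \cite{Toolbox}.
Here the guessed points are not required to lie on a ladder of order-type $\lambda$, and this lets us look for them deeper along a walk.

We recall the definition of Todor\v{c}evi\'c's walks \cite{Walks}.
For every $\beta<\kappa$, let $C_{\beta+1}:=\{\beta\}$, and if $\beta$ is a nonzero limit ordinal, let $C_\beta$ be a club in $\beta$ of order-type at most $\lambda$.
For $\xi<\delta<\kappa$, put $\Tr(\xi,\delta)(0):=\delta$ and
$$\Tr(\xi,\delta)(n+1):=\begin{cases}\min(C_{\Tr(\xi,\delta)(n)}\setminus\xi),&\text{if }\Tr(\xi,\delta)(n)>\xi;\\ \xi,&\text{otherwise.}\end{cases}$$
Let $\rho_2(\xi,\delta)$ be the least $n$ such that $\Tr(\xi,\delta)(n)=\xi$.
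The next observation is standard.

\begin{lemma}\label{walk}
Suppose that $\gamma\in S$ and $\gamma<\delta<\kappa$. Then there is an $\epsilon<\gamma$ such that $\Tr(\xi,\delta)(\rho_2(\gamma,\delta))=\gamma$ for all $\xi\in(\epsilon,\gamma)$.
\end{lemma}
\begin{proof}
Write $n:=\rho_2(\gamma,\delta)$ and $\delta_m:=\Tr(\gamma,\delta)(m)$.
For every $m<n$, $C_{\delta_m}\cap\gamma$ is a proper initial segment of $C_{\delta_m}$, so it has size less than $\lambda=\cf(\gamma)$.
Let $\epsilon<\gamma$ bound these finitely many sets.
For $\xi\in(\epsilon,\gamma)$, induction on $m\le n$ gives $\Tr(\xi,\delta)(m)=\delta_m$.
\end{proof}

Fix a partition $\langle S_\sigma\mid\sigma<\lambda\rangle$ of $S$ into stationary sets.
For $T\s\kappa$, $\delta\in S$ and $n<\omega$, let
$$I_n(T,\delta):=\{\sigma<\lambda\mid\sup\{\gamma\in T\cap S_\sigma\cap\delta\mid\rho_2(\gamma,\delta)=n\}=\delta\}.$$
Clearly, $T\s T'$ implies $I_n(T,\delta)\s I_n(T',\delta)$.

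\begin{lemma}\label{depth}
Suppose that $T\cap S_\sigma$ is cofinal in $\kappa$ for every $\sigma<\lambda$.
Then, for all but nonstationarily many $\delta\in S$, there is an $n<\omega$ such that $|I_n(T,\delta)|=\lambda$.
\end{lemma}
\begin{proof}
Let $\delta\in S$ belong to the club $\bigcap_{\sigma<\lambda}\acc^+(T\cap S_\sigma)$.
As $\cf(\delta)>\omega$, $\bigcup_{n<\omega}I_n(T,\delta)=\lambda$. As $\cf(\lambda)>\omega$, one of these sets has size $\lambda$.
\end{proof}

We first handle a bounded set of colours.

\begin{lemma}\label{bounded}
For every $\tau<\lambda$, there is a colouring $d_\tau:[\kappa]^2\rightarrow\lambda$ such that, for every club $E\s\kappa$, stationarily many $\delta\in S_\tau$ $d_\tau$-capture $E$ in every colour $i\le\tau$.
\end{lemma}
\begin{proof}
To each club $E\s\kappa$, we attach a candidate $d^E:[\kappa]^2\rightarrow\lambda$.
Given $\delta\in S$, call a pair $(\sigma,n)\in\lambda\times\omega$ \emph{suitable for $(E,\delta)$} iff $\otp(I_n(E,\delta)\cap\sigma)>\tau$.
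If there is a suitable pair, let $(\sigma(E,\delta),n(E,\delta))$ be the lexicographically least one.
In this case, for all $\xi<\delta$ and $\sigma<\lambda$ such that $\Tr(\xi,\delta)(n(E,\delta))\in S_\sigma$, put
$$d^E(\xi,\delta):=\otp(I_{n(E,\delta)}(E,\delta)\cap\sigma).$$
All other values of $d^E$ are $0$.

Suppose that none of the candidates works.
Then we may recursively construct a $\s$-decreasing sequence $\langle E_\zeta\mid\zeta\le\lambda\rangle$ of clubs in $\kappa$, taking intersections at limit stages, such that for every $\zeta<\lambda$,
no element of $S_\tau\cap E_{\zeta+1}$ $d^{E_\zeta}$-captures $E_{\zeta+1}$ in all colours $i\le\tau$.

By Lemma~\ref{depth}, we may pick $\delta\in S_\tau\cap E_\lambda$ and a pair $(\sigma^*,n^*)$ that is suitable for $(E_\lambda,\delta)$.
For every $\zeta<\lambda$, the same pair is suitable for $(E_\zeta,\delta)$, so that $\sigma(E_\zeta,\delta)\le\sigma^*$.
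The sets
$$R_\zeta:=\{(\sigma,n)\in\sigma^*\times\omega\mid\sigma\in I_n(E_\zeta,\delta)\}$$
decrease with $\zeta$, and $|\sigma^*\times\omega|<\lambda$. So there is a $\zeta<\lambda$ such that $R_\zeta=R_{\zeta+1}$. Set $n:=n(E_\zeta,\delta)$.

Let $i\le\tau$. Let $\sigma$ be the element of $I_n(E_\zeta,\delta)$ satisfying $\otp(I_n(E_\zeta,\delta)\cap\sigma)=i$.
Then $\sigma<\sigma(E_\zeta,\delta)\le\sigma^*$, and hence $\sigma\in I_n(E_{\zeta+1},\delta)$.
That is, cofinally many $\gamma<\delta$ belong to $E_{\zeta+1}\cap S_\sigma$ and satisfy $\rho_2(\gamma,\delta)=n$.
By Lemma~\ref{walk}, every such $\gamma$ is in $Z_i^{d^{E_\zeta}}(\delta)$.
Thus, $\delta$ $d^{E_\zeta}$-captures $E_{\zeta+1}$ in all colours $i\le\tau$, contrary to the choice of $E_{\zeta+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zones}]
Let $\langle d_\tau\mid\tau<\lambda\rangle$ be given by Lemma~\ref{bounded}. For a club $E\s\kappa$, put
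$$T(E):=\bigcup\nolimits_{\tau<\lambda}\{\gamma\in S_\tau\mid\gamma\ d_\tau\text{-captures }E\text{ in every colour }i\le\tau\}.$$
This set meets every $S_\tau$ in a stationary set, and $E\s E'$ implies $T(E)\s T(E')$.

There is an $n<\omega$ such that, for every club $E\s\kappa$, the set
$$G_n(E):=\{\delta\in S\mid |I_n(T(E),\delta)|=\lambda\}$$
is stationary. Indeed, if $E_n$ were a counterexample for each $n<\omega$, then $T(\bigcap_{n<\omega}E_n)$ would contradict Lemma~\ref{depth}.
Fix such an $n$.
Given $\xi<\delta<\kappa$, consider $\gamma:=\Tr(\xi,\delta)(n)$. If $\gamma>\xi$ and $\gamma\in S_\tau$, let $d(\xi,\delta):=d_\tau(\xi,\gamma)$. In any other case, let $d(\xi,\delta):=0$.

Let $E$ be a club, $\delta\in G_n(E)$, $i<\lambda$ and $\epsilon<\delta$.
Pick $\tau\in I_n(T(E),\delta)\setminus i$, and then pick $\gamma\in T(E)\cap S_\tau\cap(\epsilon,\delta)$ with $\rho_2(\gamma,\delta)=n$.
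By Lemma~\ref{walk}, there is an $\epsilon'\in[\epsilon,\gamma)$ such that $d(\xi,\delta)=d_\tau(\xi,\gamma)$ for all $\xi\in(\epsilon',\gamma)$.
As $\gamma\in T(E)$, the set $Z_i^{d_\tau}(\gamma)\cap E$ has an element above $\epsilon'$, and this element belongs to $Z_i^d(\delta)$.
So $\delta$ $d$-captures $E$ in colour $i$.
\end{proof}

From now on, $d$ is a fixed colouring as in Theorem~\ref{zones}. We write $Z_i(\delta)$ for $Z_i^d(\delta)$,
and we say that $\delta\in S$ \emph{captures} $E$ iff it $d$-captures $E$ in every colour. An ordinal that captures a club belongs to that club.

\section{Cofinal families}\label{sec:cofinal}

\begin{defn}
A set $X\s\lambda\times\kappa$ is \emph{covering} iff for all $j<\lambda$ and $\xi<\kappa$, there is $(i,\beta)\in X$ such that $i\ge j$ and $\xi\in F_i(\beta)$.
\end{defn}

Theorem~\ref{thmb} will be derived from the following.

\begin{thm}\label{covering}
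There is a triangle-free graph on $\lambda\times\kappa$ in which no covering set is independent.
\end{thm}
\begin{proof}
For a vertex $u=(i,\beta)$, write $F_u:=F_i(\beta)$.
Vertices with the same first coordinate are never adjacent.
For $i<j$, we join $u=(i,\beta)$ and $v=(j,\gamma)$ iff there are ordinals $\alpha,\alpha',\delta$ such that:
\begin{enumerate}
\item $\alpha<\alpha'\le\gamma<\delta$;
\item $\alpha=\min(F_u\setminus F_v)$, $\alpha'=\min(F_v\setminus\alpha)$ and $\delta=\min(F_u\setminus\alpha')$;
\item $\ssup(F_v\cap\alpha)=\ssup(F_j(\alpha)\cap\alpha)$;
\item $d(\xi,\alpha')=i$ for every $\xi\in F_u\cap[\alpha,\alpha')$;
\item $d(\xi,\delta)=j$ for every $\xi\in[\alpha',\gamma]$.
\end{enumerate}
We call $(\alpha,\alpha',\delta)$ the \emph{witness} of the edge.

\begin{claim} There are no triangles. \end{claim}
\begin{proof}
Suppose that $u=(i,\beta)$, $v=(j,\gamma)$ and $w=(k,\eta)$ form a triangle, with $i<j<k$.
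Let $(a,a',a'')$, $(b,b',b'')$ and $(c,c',c'')$ be the witnesses of $\{u,v\}$, $\{u,w\}$ and $\{v,w\}$, respectively.
Note that $b,c<\eta<c''\le\gamma$, and that
$$b''=\min(F_u\setminus\eta)\quad\text{and}\quad c''=\min(F_v\setminus\eta).$$

First, $a\le b$. Otherwise, $b\in F_u\cap a\s F_v$, and since $b\notin F_w$, we get $c\le b$.
As $b<c''$ and $F_v$ is disjoint from $[c',c'')$, it follows that $b\in F_v\cap[c,c')$. In particular, $b'=c'$.
Clause~(iv) for $\{u,w\}$ and for $\{v,w\}$ now gives $i=d(b,b')=j$, which is impossible.

Second, $\eta<a'$. Otherwise, $\eta\in[a',\gamma]$, so that $a''=\min(F_u\setminus\eta)=b''$.
Clause~(v) for $\{u,v\}$ and for $\{u,w\}$ now gives $j=d(\eta,a'')=k$, which is impossible.

The set $F_v$ is disjoint from $[a,a')$, and $c\in F_v\cap\eta$. Therefore,
$$c<a\le b<\eta<a'=c''.$$
By Clause~(iv) for $\{u,v\}$, $d(b,a')=i$.
By Clause~(v) for $\{v,w\}$, $d(\xi,a')=k$ for all $\xi\in[c',\eta]$.
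Hence $b<c'$, and so $F_w$ is disjoint from $[c,b]$.
In particular, $a\in F_u\setminus F_w$, and the minimality of $b$ implies that $a=b$.
Finally, by Clause~(iii) for $\{u,w\}$ and for $\{u,v\}$,
$$\ssup(F_k(a)\cap a)=\ssup(F_w\cap a)\le c<\ssup(F_v\cap a)=\ssup(F_j(a)\cap a).$$
This contradicts the inclusion $F_j(a)\s F_k(a)$.
\end{proof}

Let $X$ be a covering set. We shall find an edge in $X$.

Call a set $P$ of finite sequences of ordinals below $\kappa$ \emph{unbounded} iff for every $\epsilon<\kappa$, some member of $P$ has all of its entries above $\epsilon$.
Suppose that $\langle P_p\rangle_p$ is a system of such sets, bounded or not, indexed by finite sequences $p$ of ordinals below $\kappa$.
By a closing-off argument, there is a club of ordinals $\nu<\kappa$ such that, for every index $p$ whose entries are below $\nu$:
\begin{enumerate}[(a)]
\item if some member of $P_p$ has all of its entries $\ge\nu$, then $P_p$ is unbounded;
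\item if $P_p$ is unbounded, then for every $\epsilon<\nu$, some member of $P_p$ has all of its entries in $(\epsilon,\nu)$.
\end{enumerate}
We say that such a club is \emph{adapted} to the system.

For $q=(i,j,\epsilon_0,\epsilon_1,\alpha,\epsilon_2)$ in $\lambda^2\times\kappa^4$, let $Q_q$ be the set of all pairs $(\alpha',\gamma)$ such that:
\begin{itemize}
\item $(j,\gamma)\in X$ and $\{\epsilon_0,\alpha'\}\s F_j(\gamma)$;
\item $\ssup(F_j(\gamma)\cap\alpha')=\epsilon_1$;
\item $\epsilon_2\le\alpha'$, and $d(\xi,\alpha')=i$ for all $\xi\in[\alpha,\epsilon_2)$.
\end{itemize}
Let $E$ be a club adapted to $\langle Q_q\rangle_q$, and let $G$ be the stationary set of all $\delta\in S$ that capture $E$.

For $p=(i,j,\epsilon_0,\epsilon_1)$ in $\lambda^2\times\kappa^2$, let $P_p$ be the set of all triples $(\alpha,\delta,\beta)$ such that:
\begin{itemize}
\item $(i,\beta)\in X$, $\{\alpha,\delta\}\s F_i(\beta)$, $\alpha<\delta$ and $\delta\in G$;
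\item $F_i(\beta)\cap\alpha\s F_j(\epsilon_0)$;
\item $\ssup(F_j(\alpha)\cap\alpha)=\epsilon_1$.
\end{itemize}
Let $E'\s E$ be a club adapted to $\langle P_p\rangle_p$.

Fix $\delta_0\in S$ above $\lambda$ that captures $E'$, and fix $\delta_1\in G$ above $\delta_0$.
As $X$ is covering, there is $(i,\beta_0)\in X$ with $i\ge\rho(\delta_0,\delta_1)$ and $\delta_1\in F_i(\beta_0)$.
By \eqref{coh}, also $\delta_0\in F_i(\beta_0)$. Put
$$\epsilon_0:=\ssup(F_i(\beta_0)\cap\delta_0)<\delta_0.$$
Using covering once more, pick $(j,\gamma_0)\in X$ with $j>\max\{i,\rho(\epsilon_0,\delta_0)\}$ and $\delta_0\in F_j(\gamma_0)$.
By \eqref{coh}, $\epsilon_0\in F_j(\delta_0)\s F_j(\gamma_0)$, and we may put
$$\epsilon_1:=\ssup(F_j(\gamma_0)\cap\delta_0)=\ssup(F_j(\delta_0)\cap\delta_0).$$
Then $\epsilon_0<\epsilon_1<\delta_0$. Set $p:=(i,j,\epsilon_0,\epsilon_1)$.

\begin{claim}
There is $(\alpha,\delta,\beta)\in P_p$ such that $\max\{\lambda,\epsilon_1\}<\alpha<\beta<\delta_0$ and $d(\xi,\delta_0)=i$ for all $\xi\in[\alpha,\beta]$.
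\end{claim}
\begin{proof}
By \eqref{coh},
$$F_i(\beta_0)\cap\delta_0=F_i(\delta_0)\cap\epsilon_0\s F_j(\delta_0)\cap\epsilon_0\s F_j(\epsilon_0).$$
So $(\delta_0,\delta_1,\beta_0)\in P_p$. As $\delta_0\in E'$, Clause~(a) implies that $P_p$ is unbounded.
Pick $\nu\in Z_i(\delta_0)\cap E'$ above $\max\{\lambda,\epsilon_1\}$, and apply Clause~(b) at $\nu$ with a large enough $\epsilon<\nu$.
\end{proof}

Fix such a triple, and put $\epsilon_2:=\ssup(F_i(\beta)\cap\delta)$. Then $\alpha<\epsilon_2<\delta$. Set $q:=(i,j,\epsilon_0,\epsilon_1,\alpha,\epsilon_2)$, and note that $\epsilon_2$ is the largest entry of $q$.

\begin{claim}
There is $(\alpha',\gamma)\in Q_q$ such that $\epsilon_2<\alpha'\le\gamma<\delta$ and $d(\xi,\delta)=j$ for all $\xi\in[\alpha',\gamma]$.
\end{claim}
\begin{proof}
As $[\alpha,\epsilon_2)\s[\alpha,\beta]$, the previous claim shows that $(\delta_0,\gamma_0)\in Q_q$.
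As $\delta_0\in E$, Clause~(a) implies that $Q_q$ is unbounded.
Since $\delta\in G$, there is $\nu\in Z_j(\delta)\cap E$ above $\epsilon_2$. Apply Clause~(b) at $\nu$ with a large enough $\epsilon<\nu$.
\end{proof}

Fix such a pair, and consider the elements $u:=(i,\beta)$ and $v:=(j,\gamma)$ of $X$.
We have
$$\epsilon_1<\alpha<\epsilon_2<\alpha'\le\gamma<\delta,$$
the set $F_v$ is disjoint from $[\epsilon_1,\alpha')$, and the set $F_u$ is disjoint from $[\epsilon_2,\delta)$.
In addition, $F_u\cap\alpha\s F_j(\epsilon_0)\s F_v$, since $\epsilon_0\in F_v$.
So $(\alpha,\alpha',\delta)$ satisfies Clauses (i) and (ii).
Both sides of Clause~(iii) are equal to $\epsilon_1$.
Clause~(iv) holds since $F_u\cap[\alpha,\alpha')\s[\alpha,\epsilon_2)$ and $(\alpha',\gamma)\in Q_q$.
Clause~(v) holds by the last claim.
Thus, $u$ and $v$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
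For $x\in[\kappa]^{<\lambda}$, let $\pi(x):=(i,\beta)$, where $\beta:=\sup(x)$ and
$$i:=\sup((x\cap\lambda)\cup\{\rho(\xi,\beta)\mid\xi\in x\}).$$
If $j<\lambda$ and $\{j,\xi\}\s x$, then $i\ge j$ and $\xi\in F_i(\beta)$.
So $\pi$ maps cofinal families to covering sets, and we may take the pullback of the graph of Theorem~\ref{covering}.
\end{proof}

\section{Unbounded families and interval systems}\label{sec:intervals}

For $X\s\lambda\times\kappa$ and $i<\lambda$, write $X_i:=\{\beta<\kappa\mid(i,\beta)\in X\}$, and let
$$A(X):=\{i<\lambda\mid|X_i|=\kappa\}.$$

\begin{defn}
An \emph{interval system} is a sequence $\langle\mathcal I_\beta\mid\beta<\kappa\rangle$ such that each $\mathcal I_\beta$ is a family of pairwise disjoint intervals of the form $[j,z]$ with $j\le z<\lambda$.

It \emph{guesses} a set $A\s\lambda$ iff for every $g\in{}^\lambda\lambda$ and all large enough $\beta<\kappa$,
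$$\sup\{j\in A\mid\exists z\ge g(j)\,([j,z]\in\mathcal I_\beta)\}=\lambda.$$
\end{defn}

\begin{lemma}\label{graph}
For every interval system, there is a triangle-free graph on $\lambda\times\kappa$ such that no set $X$ for which the system guesses $A(X)$ is independent.
\end{lemma}
\begin{proof}
Let $\langle\mathcal I_\beta\mid\beta<\kappa\rangle$ be the system.
The edges are the pairs $\{(i,\beta),(j,\gamma)\}$ such that:
\begin{enumerate}
\item $i<j$ and $\gamma<\beta$;
\item $[j,z]\in\mathcal I_\beta$ for some $z\ge\rho(\gamma,\beta)$;
\item $d(\gamma,\min(F_j(\beta)\setminus(\gamma+1)))=i$.
\end{enumerate}

Suppose that $(i,\beta)$, $(j,\gamma)$ and $(k,\eta)$ form a triangle, with $i<j<k$. Then $\eta<\gamma<\beta$.
Both $j$ and $k$ are left endpoints of members of $\mathcal I_\beta$, so disjointness and Clause~(ii) give $\rho(\gamma,\beta)<k$.
By \eqref{coh}, $F_k(\gamma)=F_k(\beta)\cap(\gamma+1)$.
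Hence $F_k(\gamma)$ and $F_k(\beta)$ have the same least element $\delta$ above $\eta$.
By Clause~(iii), $i=d(\eta,\delta)=j$, which is impossible.

Next, suppose that the system guesses $A:=A(X)$, and fix $i\in A$.
Pick $\delta\in S$ that captures the club $\bigcap_{j\in A}\acc^+(X_j)$.
For every $j\in A$, cofinally many elements of $Z_i(\delta)$ are accumulation points of $X_j$, so we may pick $\gamma_j\in X_j\cap\delta$ above $\sup(F_j(\delta)\cap\delta)$ such that $d(\gamma_j,\delta)=i$.
Let $g\in{}^\lambda\lambda$ satisfy $g(j)=\rho(\gamma_j,\delta)$ for all $j\in A$.

As $X_i$ is cofinal in $\kappa$, there are $\beta\in X_i$ above $\delta$ and $[j,z]\in\mathcal I_\beta$ such that $j\in A$, $j>\max\{i,\rho(\delta,\beta)\}$ and $z\ge g(j)$.
Then $\rho(\gamma_j,\beta)\le\max\{g(j),j\}\le z$.
By \eqref{coh}, $F_j(\beta)\cap(\delta+1)=F_j(\delta)$, so that $\min(F_j(\beta)\setminus(\gamma_j+1))=\delta$.
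Therefore, $(i,\beta)$ and $(j,\gamma_j)$ are adjacent elements of $X$.
\end{proof}

Call $h\in{}^\lambda\lambda$ \emph{progressive} iff $h(\tau)\ge\tau$ for all $\tau<\lambda$. For such a function, the set
$$\cl(h):=\{\tau<\lambda\mid\forall\sigma<\tau\,(h(\sigma)<\tau)\}$$
is a club in $\lambda$, and the intervals $[\tau,h(\tau)]$, for $\tau\in\cl(h)$, are pairwise disjoint.
Since any $\lambda$ many functions have a $\le^*$-bound, every $\kappa$-sequence in ${}^\lambda\lambda$ is majorized, term by term, by a $\le^*$-increasing sequence of progressive functions.

To produce an interval system, we need two known theorems.

\begin{fact}[Cummings and Shelah, {\cite[\S8]{CS}}]\label{cs}
There is a family $\mathcal H\s{}^\lambda\lambda$ of size $\mathfrak b_\lambda$ such that, for every $g\in{}^\lambda\lambda$, there is $h\in\mathcal H$ for which $\{\tau<\lambda\mid g(\tau)\le h(\tau)\}$ is stationary.
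\end{fact}

\begin{fact}[Ulam, \cite{Ulam}; see also {\cite[\S1]{UlamII}}]\label{ulam}
If $\lambda$ is a successor cardinal and $J$ is a proper $\lambda$-complete ideal over $\lambda$ that contains all bounded sets, then there are $\lambda$ many pairwise disjoint subsets of $\lambda$ that are not in $J$.
\end{fact}

In the next proof, an upper bound is turned into an exact guess by enumerating the ordinals below it.
This device is familiar from Hyttinen's work \cite{Hyttinen} on eventually different functions.

\begin{lemma}\label{system}
Suppose that $\lambda=\mu^+$ is a successor cardinal and $\mathfrak b_\lambda=\kappa$.
Then there is an interval system that guesses every cofinal subset of $\lambda$.
\end{lemma}
\begin{proof}
Fix a $\le^*$-increasing sequence $\langle h_\beta\mid\beta<\kappa\rangle$ of progressive functions whose range is as in Fact~\ref{cs}.
Let $J$ consist of all $T\s\lambda$ for which there is $g\in{}^\lambda\lambda$ such that $\{\tau\in T\mid g(\tau)\le h_\beta(\tau)\}$ is nonstationary for every $\beta<\kappa$.
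Then $\lambda\notin J$, $J$ contains all bounded sets, and by taking pointwise suprema of witnesses we see that $J$ is a $\lambda$-complete ideal.
Using Fact~\ref{ulam}, fix pairwise disjoint sets $\langle T_\eta\mid\eta<\lambda\rangle$ outside of $J$.
Since our sequence is $\le^*$-increasing and $\cf(\kappa)>\lambda$, we have:
\begin{itemize}
\item[$(*)$] For every $g\in{}^\lambda\lambda$ and all large enough $\beta<\kappa$, for every $\eta<\lambda$, the set $\{\tau\in T_\eta\cap\cl(h_\beta)\mid g(\tau)\le h_\beta(\tau)\}$ is stationary.
\end{itemize}

For every $z<\lambda$, fix a surjection $e_z:\mu\rightarrow z+1$. For $\zeta<\kappa$ and $\iota<\mu$, let
$$\mathcal K(\zeta,\iota):=\{[e_{h_\zeta(\tau)}(\iota),h_\zeta(\tau)]\mid\tau\in\cl(h_\zeta)\text{ and }e_{h_\zeta(\tau)}(\iota)\ge\tau\}.$$
This is a family of pairwise disjoint intervals.
For every $\beta<\kappa$, fix a surjection $t_\beta:\lambda\rightarrow(\beta+1)\times\mu$, and let
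$$\mathcal I_\beta:=\bigcup\nolimits_{\eta<\lambda}\{I\in\mathcal K(t_\beta(\eta))\mid\exists\tau\in T_\eta\cap\cl(h_\beta)\,(I\s[\tau,h_\beta(\tau)])\}.$$
The intervals $[\tau,h_\beta(\tau)]$ that occur here are pairwise disjoint, and each of them is used for just one $\eta$. So $\langle\mathcal I_\beta\mid\beta<\kappa\rangle$ is an interval system.

Let $A\s\lambda$ be cofinal and let $g\in{}^\lambda\lambda$. Call an interval $[j,z]$ \emph{good} iff $j\in A$ and $z\ge g(j)$.

\begin{claim}
There are $\zeta<\kappa$ and $\iota<\mu$ such that $\mathcal K(\zeta,\iota)$ contains good intervals with arbitrarily large left endpoints.
\end{claim}
\begin{proof}
Write $a(\tau):=\min(A\setminus\tau)$.
By $(*)$, there is a $\zeta<\kappa$ such that $\max\{a(\tau),g(a(\tau))\}\le h_\zeta(\tau)$ for $\lambda$ many $\tau\in\cl(h_\zeta)$.
As $\mu<\lambda$, there is a single $\iota<\mu$ such that $e_{h_\zeta(\tau)}(\iota)=a(\tau)$ for $\lambda$ many of these $\tau$.
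For each of them, $[a(\tau),h_\zeta(\tau)]$ is a good member of $\mathcal K(\zeta,\iota)$.
\end{proof}

Fix such $\zeta$ and $\iota$, and pick $g'\in{}^\lambda\lambda$ such that, for every $\tau<\lambda$, some good member of $\mathcal K(\zeta,\iota)$ is a subset of $[\tau,g'(\tau)]$.
Let $\beta\ge\zeta$ be large enough for $(*)$ to hold with respect to $g'$, and find $\eta<\lambda$ with $t_\beta(\eta)=(\zeta,\iota)$.
There are cofinally many $\tau\in T_\eta\cap\cl(h_\beta)$ with $g'(\tau)\le h_\beta(\tau)$,
and each of them contributes to $\mathcal I_\beta$ a good interval whose left endpoint is at least $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Identify the ordinal $\kappa\cdot\lambda$ with $\lambda\times\kappa$, ordered lexicographically.
If $X\s\lambda\times\kappa$ and $A(X)\s i$ for some $i<\lambda$, then $|X\setminus(i\times\kappa)|\le\lambda$, and hence $\otp(X)<\kappa\cdot(i+1)$.
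So $A(X)$ is cofinal in $\lambda$ whenever $X$ has order-type $\kappa\cdot\lambda$.
The theorem now follows from Lemmas \ref{graph} and \ref{system}.
\end{proof}

\section{Ultrafilters}\label{sec:ultra}

\begin{defn}
Let $U$ be an ultrafilter over $\kappa$. A function $f:\kappa\rightarrow\lambda$ is:
\begin{itemize}
\item \emph{$U$-unbounded} iff $\{\beta<\kappa\mid f(\beta)\ge\tau\}\in U$ for every $\tau<\lambda$;
\item \emph{$U$-dominant} iff it is $U$-unbounded, and for every $f':\kappa\rightarrow\lambda$, there is $g\in{}^\lambda\lambda$ such that $f'\le_Ug\circ f$.
\end{itemize}
\end{defn}

\begin{lemma}\label{dominant}
If $U$ is a uniform $3$-arrow ultrafilter over $\kappa$, then there is a $U$-dominant function.
\end{lemma}
\begin{proof}
The existence of a $U$-unbounded function $f_0$ is a theorem of Kunen and Prikry \cite{KP}; here is a short argument.
For $\xi<\kappa$, define $r_\xi:\kappa\rightarrow\lambda$ via $r_\xi(\beta):=\rho(\xi,\max\{\xi,\beta\})$.
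If none of these functions is $U$-unbounded, then there are $i<\lambda$ and distinct ordinals $\langle\xi_\tau\mid\tau<\lambda\rangle$ such that $\{\beta<\kappa\mid\xi_\tau\in F_i(\beta)\}\in U$ for all $\tau<\lambda$.
In this case, take $f_0(\beta):=\sup\{\tau<\lambda\mid\xi_\tau\in F_i(\beta)\}$, which is less than $\lambda$ because $|F_i(\beta)|<\lambda$.

Suppose that no function is $U$-dominant. Then there are $f_1,f_2:\kappa\rightarrow\lambda$ such that $g\circ f_0<_Uf_1$ and $g\circ f_1<_Uf_2$ for every $g\in{}^\lambda\lambda$.
Consider Specker's graph \cite{Specker} on $\lambda\times\lambda\times\lambda$, whose edges are the pairs $\{x,y\}$ with
$$x_0<x_1<y_0<x_2<y_1<y_2.$$
It is triangle-free, since a triangle $\{x,y,z\}$ with $x_0<y_0<z_0$ would satisfy $z_0<x_2<y_1<z_0$.
So there is $Y\in U$ for which $X:=\{(f_0(\beta),f_1(\beta),f_2(\beta))\mid\beta\in Y\}$ is independent.
Let
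\begin{align*}
X'&:=\{(x_0,x_1)\mid\sup\{x_2\mid(x_0,x_1,x_2)\in X\}=\lambda\},\\
X''&:=\{x_0\mid\sup\{x_1\mid(x_0,x_1)\in X'\}=\lambda\}.
\end{align*}
If $X''$ were cofinal in $\lambda$, then we could get an edge in $X$ by choosing $x_0,x_1,y_0,x_2,y_1,y_2$ in this order. So $\sup(X'')<\lambda$.
By the regularity of $\lambda$, there is a progressive $g\in{}^\lambda\lambda$ such that:
\begin{itemize}
\item if $(x_0,x_1)\in X'$ and $x_0\notin X''$, then $x_1\le g(x_0)$;
\item if $(x_0,x_1,x_2)\in X$, $x_0\le x_1$ and $(x_0,x_1)\notin X'$, then $x_2\le g(x_1)$.
\end{itemize}
It follows that no $\beta\in Y$ satisfies all three of $f_0(\beta)>\sup(X'')$, $f_1(\beta)>g(f_0(\beta))$ and $f_2(\beta)>g(f_1(\beta))$.
But each of these inequalities holds on a set in $U$.
\end{proof}

\begin{lemma}\label{scale}
Suppose that $U$ is a uniform $3$-arrow ultrafilter over $\kappa$, $f$ is $U$-dominant, and $D:=f_*(U)$. Then:
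\begin{enumerate}[(1)]
\item There is a $\le^*$-increasing sequence $\langle h_\xi\mid\xi<\kappa\rangle$ of progressive functions such that, for every $g\in{}^\lambda\lambda$, there is $\xi<\kappa$ with $g<_Dh_\xi$. In particular, $\mathfrak b_\lambda=\kappa$;
\item No interval system guesses all the elements of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $U$ is uniform and $f$ is $U$-dominant, for every $\xi<\kappa$ there is $h_\xi\in{}^\lambda\lambda$ such that
$$\{\beta\in\kappa\setminus\xi\mid\rho(\xi,\beta)\le h_\xi(f(\beta))\}\in U.$$
By increasing these functions, we may assume that they are progressive and form a $\le^*$-increasing sequence.
Suppose that $g\in{}^\lambda\lambda$ satisfies $h_\xi\le_Dg$ for all $\xi<\kappa$, and define $\pi:\kappa\rightarrow\lambda\times\kappa$ via $\pi(\beta):=(g(f(\beta)),\beta)$.
For all $j<\lambda$ and $\xi<\kappa$,
$$\{\beta<\kappa\mid g(f(\beta))\ge j\text{ and }\xi\in F_{g(f(\beta))}(\beta)\}\in U.$$
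So every element of $\pi_*(U)$ is covering. As $\pi_*(U)$ is $3$-arrow, this contradicts Theorem~\ref{covering}.
Finally, $D$ contains no bounded sets, so our sequence is also $\le^*$-unbounded.

(2) This time, let $\pi(\beta):=(f(\beta),\beta)$. Given $X\in\pi_*(U)$, the set
$$\{\beta<\kappa\mid\pi(\beta)\in X\text{ and }f(\beta)\notin A(X)\}$$
has size at most $\lambda$, so it is not in $U$. Hence $A(X)\in D$.
As $\pi_*(U)$ is $3$-arrow, the conclusion follows from Lemma~\ref{graph}.
\end{proof}

\begin{cor}\label{double}
If $\lambda$ is a successor cardinal, then no uniform ultrafilter over $\lambda^+$ is $3$-arrow.
\end{cor}
\begin{proof}
Otherwise, by Lemmas \ref{dominant} and \ref{scale}(1), $\mathfrak b_\lambda=\kappa$. Then Lemma~\ref{system} contradicts Lemma~\ref{scale}(2).
\end{proof}

Recall that an ultrafilter $U$ is \emph{$(\omega,\nu)$-regular} iff there is a sequence $\langle Y_\zeta\mid\zeta<\nu\rangle$ of elements of $U$ such that each point belongs to $Y_\zeta$ for only finitely many $\zeta$.

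\begin{cor}\label{regular}
No $3$-arrow ultrafilter is $(\omega,\omega_2)$-regular.
\end{cor}
\begin{proof}
Given a witnessing sequence $\langle Y_\zeta\mid\zeta<\omega_2\rangle$, the map $x\mapsto\sup\{\zeta<\omega_2\mid x\in Y_\zeta\}$ sends the ultrafilter to a uniform ultrafilter over $\omega_2$.
Now apply Corollary~\ref{double} with $\lambda:=\omega_1$.
\end{proof}

We can now finish the proof of the main theorem.
The use of a descending sequence of clubs in order to get regularity follows Kanamori \cite{Kanamori}.

\begin{proof}[Proof of Theorem~\ref{thma}]
Suppose that $U$ is a uniform $3$-arrow ultrafilter over $\kappa$.
By Corollary~\ref{double}, $\lambda$ is a limit cardinal, and in particular $\lambda>\omega_2$.
Using Lemma~\ref{dominant}, fix a $U$-dominant function $f$.
For a club $C\s\lambda$, define $f_C:\kappa\rightarrow\lambda$ via
$$f_C(\beta):=\sup(C\cap(f(\beta)+1)).$$
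Since $f(\beta)<\min(C\setminus(f_C(\beta)+1))$ for all $\beta<\kappa$, the function $f_C$ is again $U$-dominant.
There are two cases.

$\blacktriangleright$ Suppose that, for some club $C\s\lambda$, the ultrafilter $D:=(f_C)_*(U)$ contains every club in $\lambda$.
Let $\langle h_\beta\mid\beta<\kappa\rangle$ be given by Lemma~\ref{scale}(1) for $f_C$, and define an interval system by
$$\mathcal I_\beta:=\{[j,h_\beta(j)]\mid j\in\cl(h_\beta)\}.$$
Given $A\in D$ and $g\in{}^\lambda\lambda$, for all large enough $\beta<\kappa$, the set $\{j\in A\cap\cl(h_\beta)\mid g(j)<h_\beta(j)\}$ is in $D$, and hence it is cofinal in $\lambda$.
So this system guesses all the elements of $D$, contradicting Lemma~\ref{scale}(2).

$\blacktriangleright$ Otherwise, as $\lambda>\omega_2$, we may recursively construct a $\s$-decreasing sequence $\langle E_\zeta\mid\zeta<\omega_2\rangle$ of clubs in $\lambda$ such that, for every $\zeta<\omega_2$,
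$$Y_\zeta:=\{\beta<\kappa\mid f_{E_\zeta}(\beta)\notin E_{\zeta+1}\text{ and }f(\beta)\ge\min(E_{\zeta+1})\}\in U.$$
For every $\beta<\kappa$, the sequence $\langle f_{E_\zeta}(\beta)\mid\zeta<\omega_2\rangle$ is nonincreasing.
If $\beta\in Y_\zeta$, then $f_{E_{\zeta+1}}(\beta)\in E_{\zeta+1}$, and so $f_{E_{\zeta+1}}(\beta)<f_{E_\zeta}(\beta)$.
Therefore, each $\beta$ belongs to $Y_\zeta$ for only finitely many $\zeta$, contradicting Corollary~\ref{regular}.
\end{proof}

\begin{cor}\label{strength}
The following are equiconsistent over $\zfc$:
\begin{enumerate}[(1)]
\item Some cardinal greater than $\aleph_1$ carries a uniform $3$-arrow ultrafilter;
\item There is a measurable cardinal.
\end{enumerate}
\end{cor}
\begin{proof}
A normal measure contains a homogeneous set for every colouring of pairs by two colours, so it is $3$-arrow.

Conversely, let $U$ be a uniform $3$-arrow ultrafilter over a cardinal $\theta>\aleph_1$. By Theorem~\ref{thma}, $\theta>\aleph_2$.
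Donder \cite{Donder} proved that if there is no inner model with a measurable cardinal, then every uniform ultrafilter over $\theta$ is $(\omega,\nu)$-regular for every infinite cardinal $\nu<\theta$.
So, by Corollary~\ref{regular}, there is such an inner model.
\end{proof}

\end{document}
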